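# Global dynamics of the Chaplygin gas with the sign-changeable interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of every expanding solution with positive dark densities in Chaplygin gas cosmology with the interaction $Q=3\beta qH\rho_m$. The de Sitter point of the flat two-fluid model was known to be locally stable for $\beta>-1$. We prove that it attracts all solutions if and only if $\beta\ge-2/3$. This holds for the generalized and the modified Chaplygin gas, with baryons and radiation, in every non-tilted Bianchi model except type IX. For $-1<\beta<-2/3$ an open set of solutions ends in a sudden singularity, and big-rip solutions dominated by dark matter separate this set from the de Sitter basin. For $\beta<-1$ the sudden singularity is unavoidable. For the flat two-fluid generalized Chaplygin model we also classify the initial singularities when $\beta>-1$, and prove that $Q$ has at most two zeros for every $\beta\neq0$. When $\beta\ge-2/3$ this sharp bound survives the addition of baryons and radiation, and every big-bang solution has exactly one sign change.

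## 1 Introduction

Most of the energy of the present Universe is attributed to dark energy and dark matter (DM). A widely studied dark energy candidate is the Chaplygin gas (Kamenshchik et al. 2001; Bento et al. 2002), whose modified form has the equation of state

$$p_g=B\rho_g-A\rho_g^{-\alpha},\qquad A>0,\quad \alpha>0,\quad B>-1. \tag{1}$$

The case $B=0$ is the generalized Chaplygin gas (GCG). Without interaction the gas relaxes to a cosmological constant. It therefore avoids both the big rip (Caldwell et al. 2003) and the sudden future singularity, at which the pressure diverges at finite density (Barrow 2004; Nojiri et al. 2005).

The dark components may also exchange energy. Cai & Su (2010) found an indication that the exchange has reversed its direction. This led Wei (2011a) to propose couplings proportional to the deceleration parameter $q$. Such models have been solved exactly for vacuum energy (Wei 2011b) and for constant equations of state (Arévalo et al. 2019). For various couplings it is known that an interaction can produce future singularities (Khurshudyan 2013; Beltrán Jiménez et al. 2016) or drive a density through zero (van der Westhuizen et al. 2025; Figueruelo et al. 2026). Global phase portraits for sign-changing couplings that do not involve $q$ were given by Halder et al. (2024).

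The exact solutions do not cover the nonlinear law (1). For this law, Xu et al. (2012), Khurshudyan & Myrzakulov (2017) and Xi & Li (2015) studied the critical points of flat two-fluid models. For the GCG with

$$Q=3\beta qH\rho_m, \tag{2}$$

Xi & Li showed by linearization that the de Sitter point is a sink when $\beta>-1$. They inferred that the late evolution is insensitive to the initial data and has no big rip. For selected data, they also found numerically that $Q$ passes from positive to negative values and then decays. To our knowledge, the basin of the sink and the possible number of sign changes have not been determined.

We solve both problems. The threshold for global attraction is $\beta=-2/3$, and between this value and $\beta=-1$ both inferences above fail. Above the threshold we obtain a cosmic no-hair theorem in the sense of Wald (1983), whose use of the sign of the spatial curvature we borrow. Wald's theorem itself does not apply, because there is no cosmological constant and the gas violates his energy conditions. In the Appendix we show that the coupling $3\beta qH\rho_g$, which Xi & Li rejected, does admit a complete sequence of cosmological eras.

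## 2 The dynamical system and its first integral

Let $ds^2=-dt^2+h(t)$, where $h(t)$ is a left-invariant metric on a three-dimensional Lie group that is not of Bianchi type IX. Its scalar curvature then satisfies $R\le0$ (Wald 1983). Flat and open Friedmann models are included. The mean scale factor is $a\propto(\det h)^{1/6}$, with $a=1$ at the initial time. We put $H=\dot a/a$, $q=-1-\dot H/H^2$, and $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ for the shear.

All fluids are at rest on the homogeneous slices. They are the gas, pressureless DM, and finitely many separately conserved ordinary fluids with $\rho_i\ge0$ and $p_i=w_i\rho_i$, where the constants $w_i$ lie in $[0,1]$. We write

$$g=\rho_g>0,\qquad m=\rho_m>0,\qquad \rho=g+m,\qquad P=-p_g .$$

We use units in which $8\pi G=1$ and the de Sitter density of the gas is $1$. The function $P(g)$ is assumed to have three properties:

* **(G1)** $P$ is real-analytic on $(0,\infty)$, and $P\to+\infty$ as $g\to0$.
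* **(G2)** $P>g$ for $g<1$, and $P<g$ for $g>1$.
* **(G3)** $P/g$ has a finite limit smaller than $1$ as $g\to\infty$.

Every gas (1) qualifies. The GCG is $P=g^{-\alpha}$.

Define

$$E=3H^2,\qquad X=\sum_i\rho_i+\sigma^2-\tfrac12R,\qquad Y=\sum_i(1+3w_i)\rho_i+4\sigma^2 .$$

Then $0\le Y\le4X$, and the Friedmann and Raychaudhuri equations are

$$E=\rho+X,\qquad 2qE=\rho+Y-3P. \tag{3}$$

Since $E>0$, an initially expanding solution expands throughout its existence. We use $\tau=3\ln a$ as time, denote $d/d\tau$ by a prime, and let $(\tau_-,\tau_+)$ be the maximal interval of existence.

The continuity equations are $\dot m+3Hm=Q$ and $\dot g+3H(g-P)=-Q$. With $\Omega=m/E\in(0,1)$ and $D=1+\frac32\beta\Omega$ they become

$$m'=(\beta q-1)m,\qquad \rho'=P-\rho, \tag{4}$$

$$g'=DP-g-\tfrac12\beta\,\Omega\,(\rho+Y). \tag{5}$$

The definition of $q$ gives $E'=-\frac23(1+q)E$. Together with (3) and (4), this yields $X'=-\frac13(2X+Y)$, so that

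$$-2X\le X'\le-\tfrac23X. \tag{6}$$

In particular $X\le X(0)a^{-2}$ for $a\ge1$.

Substituting $q=-1-\frac32E'/E$ into the equation for $m$ and integrating, we obtain the first integral

$$\Omega=Ce^{-\nu\tau}E^{-\lambda},\qquad \nu=1+\beta,\qquad \lambda=1+\tfrac32\beta, \tag{7}$$

with a constant $C>0$. Equivalently, both $ma^3\dot a^{3\beta}$ and $\Omega\,a\,\dot a^{2+3\beta}$ are constant. For vacuum energy this relation is implicit in the exact solution of Wei (2011b).

**Lemma 1.** *(a) Each solution has a constant $r>0$ such that $E\ge\rho\ge r$ on $[0,\tau_+)$.*

*(b) If $E$ and $1/g$ are bounded on a finite $\tau$-interval, the solution extends beyond its endpoints.*

*Proof.* (a) Choose $r<\rho(0)$ so small that $P(g)>r$ for all $g\le r$. Then $\rho'>0$ whenever $\rho=r$.

(b) Since $E>g$, the rate $H$ is bounded above and away from zero, so the corresponding $t$-interval is finite. The shear is bounded because $\sigma^2\le E$. Hence $h$ stays in a compact set of metrics. The $\rho_i$ are bounded, and by (7) both $g$ and $m$ stay in a compact subset of $(0,\infty)$. The field equations are regular ordinary differential equations on such a set. ∎

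**Lemma 2.** *Let $m_1>0$ and $X_1\ge0$, and suppose that $D_1=1+\frac32\beta m_1/(m_1+X_1)\ne0$. Every solution that comes sufficiently close to $(g,m,X)=(0,m_1,X_1)$ reaches $g=0$ at finite $\tau$, with finite positive limits of $m$ and $E$. This happens in the future if $D_1<0$ and in the past if $D_1>0$.*

*Proof.* Consider the box $0<g\le\delta$, $|m-m_1|\le\delta$, $|X-X_1|\le\delta$. For small $\delta$, (G1) and (3)–(6) give a constant $K$ such that, throughout the box,

$$P\ge1,\qquad \operatorname{sgn}(D_1)\,g'\ge\tfrac12|D_1|P,\qquad |m'|+|X'|\le KP.$$

In the stated time direction, $g$ decreases at a rate of at least $|D_1|/2$. Starting from $g=g_0$, the total variation of $m$ and $X$ is at most $2Kg_0/|D_1|$. A solution that starts close enough to $(0,m_1,X_1)$ therefore stays in the box until $g$ vanishes. ∎

## 3 The global results for the interacting Chaplygin gas with $Q=3\beta qH\rho_m$

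### 3.1 Late-time behaviors of the system

We distinguish four fates.

* **De Sitter.** The solution exists for all future $t$, and $g\to1$, $m\to0$, $3H^2\to1$, $q\to-1$. Also $X=O(a^{-2})$, so shear, spatial scalar curvature and ordinary matter disappear. Finally, $a^{3(1+\beta)}m\to C$ and $a^{3(1+\beta)}Q\to-\sqrt3\,\beta C$.
* **Scaling de Sitter.** The solution exists for all future $t$, with $q\to-1$ and $X=O(a^{-2})$. Both $g$ and $m$ have finite positive limits.
* **Big rip.** At a finite time $a\to\infty$, $g\to0$ and $\Omega\to1$, with $H\sim\mathrm{const}\cdot a^{3(1+\beta)/|2+3\beta|}$.
* **Sudden singularity.** At finite $t$ and $a$ we have $g\to0$, $p_g\to-\infty$ and $\dot H\to+\infty$. Both $m$ and $H$ have finite positive limits.

**Theorem 1.** *Assume (G1)–(G3). Every expanding solution has one of the fates listed in Table 1 for its value of $\beta$, and every listed fate occurs.*

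*For $-1<\beta<-2/3$, the de Sitter data and the sudden-singularity data form open sets. In this range all three fates occur for every admissible choice of initial metric, shear and ordinary matter.*

**Table 1.** The fates of the expanding solutions.

| Coupling | Fates |
|---|---|
| $\beta\ge-2/3$ | de Sitter |
| $-1<\beta<-2/3$ | de Sitter, big rip, sudden singularity |
| $\beta=-1$ | scaling de Sitter, sudden singularity |
| $\beta<-1$ | sudden singularity |

*Proof.* **Step 1: if $\tau_+=\infty$ and $\Omega\to0$, the fate is de Sitter.** Since $X\to0$ and $\rho\ge r$, we have $g/\rho\to1$. Fix $\eta\in(0,1)$. By (G1)–(G3) there is $c\in(0,\frac12)$ such that $P/g\le1-2c$ for $g\ge1+\eta/2$, and $P/g\ge1+2c$ for $g\le1-\eta$.

Now $\rho'/\rho=(P/g)(g/\rho)-1$. At late times this is at most $-c$ when $\rho\ge1+\eta$, and at least $c$ when $\rho\le1-\eta$. Thus $\rho\to1$. The other limits follow from (2), (3), (6) and (7), and $t\to\infty$ because $H$ is bounded.

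**Step 2: $\beta\ge-2/3$.** Here $\lambda\ge0$ and $\nu>0$, so

$$\Omega\le Cr^{-\lambda}e^{-\nu\tau}.$$

By Step 1 it suffices to prove $\tau_+=\infty$. We first bound $g$ from below.

If $\beta\ge0$, then (7) gives $m\le M:=Cr^{-3\beta/2}$. Since $\Omega(\rho+Y)\le4m$, Eq. (5) gives $g'\ge P-g-2\beta M$ for $g\le1$. This is positive for small $g$.

If $-2/3\le\beta<0$, then $D>0$, and (5) gives $g'\ge-g$ for $g\le1$.

In both cases $g$ is bounded away from zero on bounded subintervals of $[0,\tau_+)$. On such an interval $|P|\le Kg\le K\rho$ by (G3), so $\rho$ and $E$ are bounded. Lemma 1(b) gives $\tau_+=\infty$.

**Step 3: $\beta<-2/3$ and $\tau_+<\infty$.** Put $\mu=-\lambda>0$. From $\Omega<1$ and (7),

$$r^\mu\le E^\mu<e^{\nu\tau}/C. \tag{8}$$

Thus $E$ is bounded, and $P$ is bounded below. The bounded function $e^\tau\rho$ has derivative $e^\tau P$, which is bounded below, so it converges as $\tau\to\tau_+$. The monotone function $X$ also converges. Hence $E$ and, by (7), $m$ have finite positive limits.

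It follows that $g$ converges, and its limit is zero by Lemma 1(b). Then $P\to\infty$ and $q\to-\infty$, which is a sudden singularity. If $\beta<-1$, then $\nu<0$, and (8) forces $\tau_+<\infty$ for every solution.

**Step 4: $\beta=-1$ and $\tau_+=\infty$.** Now $m=CE^{3/2}$, $r\le\rho<C^{-2}$, and

$$\rho'=P\big(\rho-C(\rho+X)^{3/2}\big)-\rho .$$

The function $F(\rho)=P(\rho-C\rho^{3/2})-\rho$ is analytic on $(0,C^{-2})$ and diverges at both ends, so its zeros are isolated. If $\liminf\rho<\limsup\rho$, choose $c$ strictly between them with $F(c)\ne0$. Since $X\to0$, the level $\rho=c$ can eventually be crossed in only one direction, a contradiction.

Thus $\rho$, $m$ and $g$ converge, and $\lim m>0$. Then $\rho'$ has a limit in $(-\infty,+\infty]$, which must be zero. This gives $\lim g>0$ and $P-\rho\to0$, so the fate is scaling de Sitter.

Both fates occur at $\beta=-1$. The flat states with $X=0$, $g<1$ and $m=P(g)-g$ are stationary, and Lemma 2 supplies sudden singularities.

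**Step 5: the alternatives for $-1<\beta<-2/3$.** The state function $J=\Omega E^{-\mu}$ equals $Ce^{-\nu\tau}$ and so decreases. Fix $\bar X>0$, and fix $\varepsilon\in(0,1)$ with $P(\varepsilon)>2\varepsilon$. Consider a state with $g=\varepsilon$ and $X<\bar X$.

If $\Omega\le1/(3|\beta|)$, then $D\ge\frac12$, and (5) gives $g'>0$. Otherwise $E^\mu>1/(3|\beta|J)$, and since $D>-\frac12$,

$$g'\ge-\tfrac12P(\varepsilon)-\varepsilon+\tfrac16(E-\bar X).$$

This is positive if $J$ is smaller than some $J_0(\varepsilon,\bar X)>0$. Therefore the open set

$$\mathcal T=\{g>\varepsilon,\ X<\bar X,\ J<J_0\}$$

is forward invariant.

A solution in $\mathcal T$ has $\tau_+=\infty$ by Step 3. By (G3), $P\le(1-c)g+K$ for $g\ge\varepsilon$, with some $c\in(0,1)$. Hence $\rho'\le K-c\rho$, so $E$ is bounded and $\Omega=JE^\mu\to0$. The fate is de Sitter. Conversely, every de Sitter solution enters such a set, so the de Sitter data are open.

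Suppose that $\tau_+=\infty$ and the solution enters none of the sets $\mathcal T$. Since $J\to0$, $X\to0$ and $\varepsilon$ can be arbitrarily small, we get $g\to0$. Then $P\to\infty$, and $\rho\to\infty$ by (4). Consequently $\Omega=1-(g+X)/E\to1$ and $E^\mu\sim e^{\nu\tau}/C$. The remaining time $\int d\tau/(3H)$ is finite, so this is the big rip.

**Step 6: all three alternatives occur.** Near a sudden singularity $E'\to+\infty$. By (7), $\Omega$ then increases strictly, so $D$ decreases strictly. If its limit were nonnegative, (5) would give $g'\ge-g$ near $\tau_+$, which contradicts $g\to0$. The limit is therefore negative. Lemma 2 and continuous dependence show that the sudden-singularity data are open.

Now fix the initial $h$, $\sigma_{ij}$ and $\rho_i$, subject to the momentum constraint. That constraint does not involve $g$, $m$ or $H$. Let $(g,m)$ range over the open positive quadrant, with $H>0$ determined by (3).

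Data with $g=1$ and small $m$ lie in a set $\mathcal T$. Data with large $m$ and sufficiently small $g$ satisfy Lemma 2 with $D_1<0$. The quadrant is connected, so these two disjoint nonempty open sets cannot cover it. The remaining data end in a big rip. ∎

### 3.2 The basin boundary and the early-time behaviors

We now specialize to the model of Xi & Li (2015), with $X=0$ and $P=g^{-\alpha}$, and call it the *two-fluid model*. Put $s=g/\rho$ and $u=P/\rho$. These equal $1/x$ and $-y$ in their notation. Then $q=(1-3u)/2$ and $u=\rho^{-1-\alpha}s^{-\alpha}$, and

$$s'=(1-s)L,\qquad u'=u\Big[(1+\alpha)(1-u)-\alpha\frac{1-s}{s}L\Big],\qquad L=\lambda u-\frac\beta2 . \tag{9}$$

For $\beta>0$ or $\beta<-2/3$, the number $u_*=\beta/(2+3\beta)$ is positive, and

$$L=\lambda(u-u_*),\qquad u'\big|_{u=u_*}=(1+\alpha)u_*(1-u_*). \tag{10}$$

We distinguish three origins.

* **(I)** A big bang dominated by the gas: $a\to0$ and $(s,u)\to(1,0)$.
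* **(II)** A big bang dominated by DM: $a\to0$, $g\to0$, $\Omega\to1$ and $H\sim\mathrm{const}\cdot a^{-3(1+\beta)/(2+3\beta)}$.
* **(III)** A pressure singularity at positive $a$: $g\to0$ and $q\to-\infty$, while $\rho$ has a finite limit, possibly zero.

Origin (I) is the point $P_3$ of Xi & Li. The exponent in (II) also appears in the vacuum model of Wei (2011b).

**Theorem 2.** *Consider the two-fluid model with any $\alpha>0$.*

*(a) For $-1<\beta<-2/3$, exactly one orbit ends in a big rip. It is the common boundary of the de Sitter basin and the sudden-singularity set. An orbit is in the de Sitter basin if and only if it meets $u\le u_*$. In particular, the basin contains every state with $q\ge-1$.*

*(b) For $\beta>0$, every orbit has origin (I), (II) or (III). Origins (I) and (III) occur on nonempty open sets, and exactly one orbit has origin (II).*

*(c) For $-1<\beta<0$, every orbit has origin (III).*

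*Proof.* We begin with uniqueness in (a) and (b). Since $\nu\neq0$, a shift of $\tau$ makes $C=1$ on any orbit. Distinct orbits then give distinct solutions of the same scalar equation,

$$\rho'=f(\tau,\rho)=g^{-\alpha}-\rho,\qquad g=\rho-e^{-\nu\tau}\rho^{-3\beta/2}.$$

Here $\Omega=e^{-\nu\tau}\rho^{-\lambda}$ and

$$\partial_\rho g=D,\qquad \partial_\rho f=-1-\alpha Dg^{-1-\alpha}.$$

Suppose that two distinct solutions have $g\to0$ and $\Omega\to1$. The limit is $\tau\to+\infty$ in (a), where $\lambda<0$, and $\tau\to-\infty$ in (b), where $\lambda>0$.

Since $\Omega$ is monotone in $\rho$, we have $D\to\lambda$ uniformly on the segment between the two solutions. So $g$ is eventually monotone and positive on this segment, and it tends to zero uniformly. Hence $\partial_\rho f\to+\infty$ in (a) and $\partial_\rho f\to-\infty$ in (b), uniformly on the segment. In both cases the difference of the two solutions grows faster than any exponential of $|\tau|$. This is impossible, since both are asymptotic to $e^{-\nu\tau/\lambda}$.

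(a) Theorem 1 gives the existence of the big-rip orbit. The boundary of either open set is nonempty, invariant and disjoint from both open sets, so it equals this orbit.

Here $u_*>1$. By (10), the region $u\le u_*$ is forward invariant and $s$ does not decrease in it. This excludes the sudden singularity, where $u\to\infty$, and the big rip, where $s\to0$. Conversely, $u\to1<u_*$ on every de Sitter orbit.

For (b) and (c), note first that $\tau_->-\infty$ implies origin (III). Indeed, $e^\tau\rho$ is increasing, so $\rho$ has a finite limit at $\tau_-$. If that limit is zero, then $g\to0$. Otherwise $m$ and $g$ converge by (7), and $g\to0$ by Lemma 1(b). In both cases $u\to\infty$.

(b) Here $0<u_*<1/3$. If $u<u_*$ at some time, then by (10) the same holds at all earlier times. Both $s$ and $\rho$ then increase toward the past, so (III) is excluded and $\tau_-=-\infty$. From $\rho'/\rho=u-1<-2/3$ we get $\rho\to\infty$, and hence $u\to0$. Finally $(\ln\Omega)'=-L\to\beta/2$, so $\Omega\to0$. Origin (I) is thus equivalent to the open condition that $u<u_*$ at some time.

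Suppose instead that $u\ge u_*$ always. From $\Omega<1$ we have $\rho^\lambda>Ce^{-\nu\tau}$. If $\tau_-=-\infty$, then $P\ge u_*\rho\to\infty$. So $g\to0$ and $\Omega\to1$, and (7) gives origin (II). If $\tau_-$ is finite, the same inequality makes the limit of $\rho$ positive. Lemma 2, with $D_1=\lambda>0$, then shows that (III) holds on a nonempty open set. By connectedness, origin (II) occurs as well.

(c) Assume $\tau_-=-\infty$. For $-2/3\le\beta<0$, the bound $\rho\le\rho(0)e^{-\tau}$ on $\tau\le0$ gives

$$\Omega\ge C\rho(0)^{-\lambda}e^{\beta\tau/2}\to\infty,$$

a contradiction.

For $-1<\beta<-2/3$, we use $(\rho^{1+\alpha})'\ge(1+\alpha)(1-\rho^{1+\alpha})$. If $\rho<1$ at some time, this forces $\rho$ to vanish a finite interval earlier. So $\rho\ge1$ throughout, and $\Omega\ge Ce^{-\nu\tau}\to\infty$, again a contradiction. ∎

A negative coupling also limits the past when radiation is present. Consider the GCG in the general setting of Section 2, and let the subscript $0$ denote the present time.

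**Proposition 1.** *If $\beta<0$ and the radiation density parameter $\Omega_{r0}$ is positive, every redshift $z=1/a-1>0$ reached by the solution satisfies*

$$1+z<\Omega_{r0}^{-1/2}\Big(1+\frac{\Omega_{g0}}{\Omega_{m0}}\Big)^{1/(3|\beta|)}. \tag{11}$$

*Proof.* Since $(a^3\rho)'=a^3P>0$, we have $ma^3<\rho_0$ in the past. The first integral gives

$$(\dot a/\dot a_0)^{3|\beta|}<\rho_0/m_0. \tag{12}$$

The Friedmann equation gives $(\dot a/\dot a_0)^2\ge\Omega_{r0}(1+z)^2$, and (11) follows. ∎

For example, take $\Omega_{g0}=0.68$, $\Omega_{m0}=0.27$ and $\Omega_{r0}\ge5\times10^{-5}$. A solution that extends back to nucleosynthesis, at $1+z=10^9$, must then have $\beta>-0.027$, whatever the value of $\alpha$. By Theorem 1, its future is necessarily de Sitter.

### 3.3 The sign changes of the interaction

For $\beta\neq0$, the zeros of $Q$ are those of $q$.

**Theorem 3.** *Let $P=g^{-\alpha}$ with $\alpha>0$, and let $\beta\ne0$. Assume one of the following:*

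*(a) $\beta\ge-2/3$, and the geometry is flat Friedmann, open Friedmann or Bianchi I, with any ordinary fluids as in Section 2;*

*(b) the model is the two-fluid model, with no further restriction on $\beta$.*

*Then $Q$ has at most two zeros on $(\tau_-,\tau_+)$. For every $\alpha$ and $\beta$, some solution has two.*

*In case (a), a solution with $a\to0$ in the past must have $\beta>0$. Its interaction has exactly one zero, where it changes from positive to negative.*

*Proof.* In Bianchi I we have $\sigma^2\propto a^{-6}$, so we count the shear as an ordinary fluid with $w_i=1$. Let $Z=\sum_iw_i(1+3w_i)\rho_i$. Then

$$Y'=-Y-Z,\qquad 0\le Z\le Y,\qquad Z'\ge-2Z .$$

Define

$$T=\rho+Y,\qquad \theta=3P-T=-2qE,\qquad W=\frac Tg,\qquad \zeta=\frac ZT,$$

$$\Phi=\alpha(W-3)-2-3\zeta .$$

Equations (4) and (5) give

$$\frac{T'}T=-\frac23-\zeta+\frac\theta{3T},\qquad \frac{g'}g=\frac W3-1+\frac{D\theta}{3g}.$$

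Using $P'=-\alpha Pg'/g$ and $Z'\ge-2Z$, we find

$$\theta'=-P\Phi-\Big(\frac{\alpha PD}g+1+\zeta\Big)\theta, \tag{13}$$

$$\Phi'\le\Big\{\alpha W\Big(\frac{1-W}3-\zeta\Big)+4\zeta-3\zeta^2\Big\}+\frac\theta{3g}\Big[\alpha(1-WD)+\frac{3\zeta}W\Big]. \tag{14}$$

The main step is the following claim.

*Claim. If $\theta=0$ and $\Phi\le0$ at some time, then $\theta>0$ at all later times.*

First let $\beta\ge-2/3$. At a point with $\Phi=0$ we have $\alpha W=3\alpha+2+3\zeta$. Therefore

$$W>3,\qquad \alpha W>2+3\zeta,\qquad \alpha W^2\ge\frac{(3\alpha+2)^2}\alpha\ge24 .$$

The braces in (14) are thus smaller than

$$-(2+3\zeta)\big(\tfrac23+\zeta\big)+4\zeta-3\zeta^2=-\tfrac43-6\zeta^2<0 .$$

To estimate the square bracket, we use $\beta\ge-2/3$, $g<\rho$ and $X\ge Y/4$:

$$D\ge1-\Omega=\frac{g+X}{\rho+X}\ge\frac{g+Y/4}{\rho+Y/4}\ge\frac{g+Z/4}T .$$

Hence $WD\ge1+\zeta W/4$, and the square bracket is at most $\zeta(12-\alpha W^2)/(4W)\le0$.

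We have shown that $\Phi'<0$ whenever $\Phi=0$ and $\theta\ge0$. So $\Phi<0$ immediately after the time in the claim. By the linear equation (13), $\theta>0$ for as long as $\Phi$ stays negative. At a first later zero of $\Phi$ we would have both $\theta\ge0$ and $\Phi'\ge0$, which is impossible. This proves the claim for $\beta\ge-2/3$.

Next let $\beta<-2/3$ in the two-fluid model. Then $\Phi=\alpha/s-3\alpha-2$, $\theta=\rho(3u-1)$ and $u_*>1/3$. At the time in the claim $u=1/3$. While $u<u_*$, the variable $s$ increases strictly, so $\Phi<0$ and $\theta>0$.

For $-1<\beta<-2/3$, Eq. (10) prevents $u$ from reaching $u_*$ from below. For $\beta=-1$, the line $u=u_*$ consists of equilibria and is not reached either. For $\beta<-1$, we have $u'>0$ on this line, so an orbit that reaches it keeps $u\ge u_*>1/3$. The claim follows in each case.

Now suppose that a zero of $\theta$ is followed by another. By the claim it has $\Phi>0$, so $\theta'<0$ there by (13). At the next zero $\theta'\ge0$, so $\Phi\le0$, and that zero is the last. There are therefore at most two zeros.

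To attain the bound, start the two-fluid model at $u=1/3$ and $s<\alpha/(2+3\alpha)$. Then $\Phi>0$, so $q$ crosses zero and becomes positive. Every fate in Theorem 1 has $q<0$ at times arbitrarily close to $\tau_+$, so a second zero follows.

Finally, let $a\to0$ in case (a). Recall that $\Omega\,a\,\dot a^{2+3\beta}$ is constant and $\Omega<1$. This forces $\beta>-2/3$ and $\dot a\to\infty$. Inequality (12), whose derivation does not use radiation, then excludes $\beta<0$.

Since $\dot a\to\infty$ in the past, $q>0$ at arbitrarily early times. Since $q\to-1$ in the future, $\theta$ has a first zero, and $\theta<0$ before it. At this zero $\theta'\ge0$, so $\Phi\le0$. By the claim, $\theta>0$ ever after. ∎

Table 2 collects the results for the two-fluid model in the range where the de Sitter point is a sink. An orbit with origin (III) begins and ends with $q<0$, so its number of sign changes is even.

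**Table 2.** Origins and sign changes in the two-fluid model.

| Coupling | Origin | Orbits | Sign changes of $Q$ |
|---|---|---|---|
| $\beta>0$ | (I) | open set | 1 |
| $\beta>0$ | (II) | exactly one | 1 |
| $\beta>0$ | (III) | open set | 0 or 2 |
| $-1<\beta<0$ | (III) | all | 0 or 2 |

## 4 Conclusion

We have given a global analysis of the Chaplygin gas with $Q=3\beta qH\rho_m$. The results are the following.

(i) The de Sitter state attracts every expanding solution if and only if $\beta\ge-2/3$. This holds for every gas satisfying (G1)–(G3), with ordinary matter, shear and nonpositive spatial scalar curvature. All other fates are listed in Table 1.

(ii) For $-1<\beta<-2/3$, the locally stable de Sitter point coexists with sudden singularities and big rips. In the two-fluid model its basin is bounded by a single big-rip orbit.

(iii) In the settings of Theorem 3 the interaction cannot oscillate repeatedly, since it has at most two zeros. For $\beta>0$, the pattern that Xi & Li (2015) found for selected data holds for every big-bang solution: energy flows first from the gas to DM, and the flow reverses exactly once.

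(iv) For $-1<\beta<0$, no two-fluid solution containing DM has a big bang. With radiation, any negative coupling restricts the attainable redshift by (11).

These results concern homogeneous, non-tilted backgrounds. Bianchi IX models, inhomogeneous perturbations and continuations through a sudden singularity are not treated.

## Appendix: The interaction $Q=3\beta qH\rho_g$

This coupling has a scaling critical point, listed by Xi & Li (2015) and by Khurshudyan & Myrzakulov (2017). Xi & Li rejected the model because they found no second physical critical point to represent the matter era. Such a point exists, but it lies at $x=\infty$ in their variables.

**Proposition 2.** *Consider the flat model containing only GCG and DM, with $Q=3\beta qH\rho_g$, $\alpha>0$ and $-2/3<\beta<0$. A nonempty open set of solutions has positive densities at all times, begins with $\Omega\to1$ and $q\to1/2$, and ends with $q\to-1$ and $\rho_m/\rho_g\to-\beta$.*

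*Proof.* Put $\gamma=-\beta$, $k=3\gamma/2\in(0,1)$, $s=g/\rho$ and $\omega=P/g$. Then $q=(1-3\omega s)/2$, and

$$s'=s\big[\omega(1-s)+\gamma q\big],\qquad \omega'=(1+\alpha)\,\omega\big[1-\tfrac\gamma2-\omega(1-ks)\big].$$

The region $\mathcal R=\{0<s<1,\ \omega>1/3\}$ is forward invariant. Indeed, $\omega'>0$ on its edge $\omega=1/3$, and $s'=\gamma q<0$ on its edge $s=1$, $\omega>1/3$. Moreover, $\omega'<0$ for $\omega>1/(1-k)$, and $s'>0$ when $\omega s<1/3$. Forward orbits in $\mathcal R$ are therefore bounded and stay away from $s=0$.

The only equilibrium with $s,\omega>0$ is $s=1/(1+\gamma)$, $\omega=1+\gamma$. Its Jacobian has trace $-(1+k)-(1+\alpha)\omega(1-ks)<0$ and determinant $(1+\alpha)(1+\gamma)>0$, so it is a sink. The vector field divided by $s\omega$ has divergence

$$-(1+k)-(1+\alpha)\frac{1-ks}s<0\qquad(0<s\le1).$$

Dulac's criterion excludes periodic orbits. By the Poincaré–Bendixson theorem, every orbit in $\mathcal R$ tends to the sink, where $q=-1$ and $m/g=\gamma$.

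The origin is a source, with eigenvalues $\gamma/2$ and $(1+\alpha)(1-\gamma/2)$. The backward orbit of $(s,\omega)=(0,\frac12)$ runs along the invariant axis $s=0$ to the origin. By continuous dependence, the backward orbits of nearby points of $\mathcal R$ stay in $0<s<1$ and also tend to the origin. There $\Omega=1$ and $q=1/2$. ∎
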